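\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{thm}

\def\cond{\mathfrak c}
\def\fa{\mathfrak a}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\CC{\mathbb C}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\tr{\operatorname{tr}}
\def\ad{\operatorname{add}}
\def\rad{\operatorname{rad}}
\def\rf{\operatorname{Ref}}
\def\Proj{\operatorname{Proj}}
\def\Spec{\operatorname{Spec}}
\def\Sym{\operatorname{Sym}}

\begin{document}
\setlength{\baselineskip}{15pt}
\title{Almost stable trace ideals and rings of finite reflexive type}
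\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce almost stable ideals and use them to characterize the one dimensional Cohen-Macaulay local rings with perfect residue field that have only finitely many indecomposable reflexive modules.
\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\m)$ be a Cohen-Macaulay local ring of dimension one, and let $I$ be a regular ideal with endomorphism ring $S=I:I$. If $x$ is a reduction of $I$, then $I$ is {\it stable} exactly when $I=xS$. We call $I$ {\it almost stable} if $I/xS$ has length at most one at each maximal ideal of $S$. Dao and Lindo proved that, when principal reductions exist, $R$ is Arf if and only if all its regular trace ideals are stable \cite[Theorem 7.4]{DL}. They deduced that complete Arf domains have {\it finite reflexive type}, meaning that there are only finitely many indecomposable reflexive modules up to isomorphism; see also \cite{Dao, IK}.

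Which rings have finite reflexive type? This question is raised in \cite[Question 7.16]{DMS} and again in \cite{Dao, EG}. Beyond Arf rings, the answer is known for almost Gorenstein rings \cite{Kob, DMS} and for generalized Gorenstein rings of minimal multiplicity \cite{EG}. In both cases the problem reduces to finite Cohen-Macaulay type for a birational extension. The corresponding problem for trace ideals was solved for analytically irreducible rings, under mild conditions, by Kobayashi and Kumashiro \cite{KK}. We answer the question for all $R$ with perfect residue field. Roughly speaking, the answer comes from replacing ``stable'' by ``almost stable'' in the theorem of Dao and Lindo, and asking that this condition persist under a modified blow-up.

Here are the main results, in the order in which they appear. Section \ref{sec_pre} is preliminary. In Section \ref{sec_def} we attach to each regular ideal a defect, which is zero for stable ideals and at most one for almost stable ones. We show that any bound on the defect holds for all trace ideals if and only if it holds for all integrally closed ideals. The bound zero gives the theorem of Dao and Lindo.

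The next two sections contain most of the work. In Section \ref{sec_glue} we take an ideal $L$ of defect one and glue a line to its blow-up. With two exceptions, the indecomposable modules that are reflexive with respect to $L$ correspond to the nonprojective indecomposable reflexive modules over the glued ring. In Section \ref{sec_inf} we show that an ideal of defect at least two produces infinitely many reflexive modules of the same rank.

The main result is Theorem \ref{main}. Starting from $R$, pass repeatedly to the singular points of $\Proj\Sym_{\m:\m}(\m)$. The theorem says that {\it $R$ has finite reflexive type if and only if it is analytically unramified and all regular trace ideals of all the rings so obtained are almost stable}. It is enough to test the maximal ideals, and the test ends after finitely many steps. Sufficiency holds for every residue field. For necessity we assume that the residue fields of the integral closure are separable over $R/\m$, which is automatic if $R/\m$ is perfect. We have not been able to remove this assumption. When $R$ is complete with infinite residue field and passes the test, we also count the indecomposable reflexive modules. There are at most $2\mu+1$ of them, where $\mu$ is the Milnor number, and this bound is attained.

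Section \ref{sec_ex} gives applications. We exhibit numerical semigroup rings, depending on two integers $a,b$, that always have finitely many trace ideals and finitely many classes of reflexive ideals, but have finite reflexive type only when $\gcd(a,b)>1$. Thus the equivalence of these three finiteness properties, proved in \cite{DMS} for almost Gorenstein rings over $\CC$, fails in general. The same rings show that no fixed number of blow-ups suffices in the test on maximal ideals.

\section{Preliminaries}\label{sec_pre}

Rings are commutative and Noetherian, and modules are finitely generated. We write $Q(R)$ for the total quotient ring, $\bar R$ for the integral closure of $R$ in $Q(R)$, $\rad R$ for the Jacobson radical and $M^*$ for $\Hom_R(M,R)$. Fractional ideals are assumed to contain a nonzerodivisor, and colons are taken in $Q(R)$. Homomorphisms between torsionfree modules over a birational extension $S$ of $R$ are the same over $R$ and over $S$.

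Let $R$ be a one dimensional Cohen-Macaulay local ring. An ideal $I$ is \emph{regular} if it contains a nonzerodivisor. Its trace is then $\tr I=I(R:I)$, and $I$ is a trace ideal if and only if $R:I=I:I$. A \emph{reduction} of a fractional ideal $I$ is an element $x\in I$ with $I\bar R=x\bar R$. Reductions exist when the residue field is infinite. By a theorem of Krull, $R$ is analytically unramified if and only if $\bar R$ is a finite $R$-module; see \cite[Chapter 4]{LW}.

\begin{dfn}
Let $S$ be a reduced semilocal ring whose maximal ideals have height one, let $Q=Q(S)$, and let $L$ be a fractional ideal. Put $M^\dagger=\Hom_S(M,L)$. We call $M$ \emph{$L$-reflexive} if $M\to M^{\dagger\dagger}$ is bijective, and write $\rf(L)$ for the category of such modules. A \emph{lattice} is a finitely generated $S$-submodule $M\subset Q^r$ that spans $Q^r$. For a lattice we identify $M^\dagger$ with the set of rows $z\in Q^r$ such that $zM\subseteq L$.
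\end{dfn}

\begin{lem}\label{lem_basic}
With this notation, the following hold.
\begin{enumerate}
\item $\rf(L)$ consists of the modules isomorphic to some $X^\dagger$. It does not change if $S$ is replaced by $L:L$.
\item The intersection of two $L$-reflexive lattices in $Q^r$ is $L$-reflexive.
\item If $L'$ is an $L$-reflexive fractional ideal, then $\rf(L')\subseteq\rf(L)$.
\item If $\bar S$ is finite over $S$, every torsionfree $\bar S$-module is $L$-reflexive.
\end{enumerate}
\end{lem}

\begin{proof}
The map $X^\dagger\to X^{\dagger\dagger\dagger}$ is a split injection of torsionfree modules with torsion cokernel, so it is bijective. For $B=L:L$ we have $X^\dagger=\Hom_B(B\otimes_SX,L)$. This proves (1). Parts (2) and (3) follow from $X^\dagger\cap Y^\dagger=(X+Y)^\dagger$ and $\Hom_S(X,Y^\dagger)\cong(X\otimes Y)^\dagger$. For (4), torsionfree $\bar S$-modules are projective and $L:\bar S\cong\bar S$.
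\end{proof}

The next observation goes back to Bass \cite{Bass}; see also \cite{Kob}.

\begin{lem}\label{lem_bass}
Let $(R,\m)$ be a reduced local ring of dimension one that is not a DVR. The reflexive $R$-modules without free summands are exactly the $\m$-reflexive modules.
\end{lem}

\begin{proof}
If $M$ is reflexive and has no free summand, then $M^*$ has none either, so $M\cong\Hom_R(M^*,\m)$. Conversely, $\m:\m=R:\m\neq R$. Hence $\m$ is reflexive, so $\rf(\m)\subseteq\rf(R)$, and $R$ is not $\m$-reflexive.
\end{proof}

We call a flat local homomorphism $(R,\m)\to(R',\m')$ a \emph{residual extension} if $\m R'=\m'$ and the extension of residue fields is separable. Such a map preserves lengths, dimension and depth, and $R$ is regular if and only if $R'$ is. Examples are the completion $\widehat R$, the ring $R(X)=R[X]_{\m R[X]}$, and the completion of the strict henselization of $\widehat R$, which we denote by $\widetilde R$.

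Suppose $R$ is Cohen-Macaulay of dimension one and $S$ is a finite birational extension. For each maximal ideal $\n$ of $S$, the ring $(S/\n)\otimes_RR'$ is a finite product of fields. So the localizations of $S\otimes_RR'$ at maximal ideals are residual extensions of the rings $S_\n$, and every $\n$ occurs. In particular, if $\bar R$ is finite then $\overline{R'}=\bar R\otimes_RR'$.

Part (1) below is due to Endo and Goto \cite{EG} for generically Gorenstein rings. Part (2) follows the usual argument for Cohen-Macaulay type; see \cite{LW}.

\begin{lem}\label{lem_ascent}
Let $R$ be a one dimensional Cohen-Macaulay local ring.
\begin{enumerate}
\item If $R$ has finite reflexive type, then it is analytically unramified.
\item If $R$ is analytically unramified, then $R$ has finite reflexive type if and only if $\widetilde R$ does.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For a finite birational extension $B$, the reflexive module $B^{**}=(R:B):(R:B)$ is again a finite birational extension. It has multiplicity $e(R)$, so there are finitely many such rings up to isomorphism of modules. Isomorphic birational extensions are equal. Hence their union $\bar R$ is finite.

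(2) Over a local ring, the category $\ad G$ of summands of direct sums of copies of a module $G$ contains finitely many indecomposables \cite[Theorem 2.2]{LW}. So finite reflexive type means that $\rf(R)\subseteq\ad G$ for some $G$.

Suppose $\widetilde R$ has finite reflexive type. By Krull-Schmidt there is $G\in\rf(R)$ with $\widetilde R\otimes M\in\ad(\widetilde R\otimes G)$ for all $M\in\rf(R)$. The condition $M\in\ad G$ says that $\Hom(G,M)\otimes\Hom(M,G)\to\End(M)$ is onto, so it descends to $R$.

For the converse, it suffices to show that every reflexive module $M$ over $\widehat R$, or over the strict henselization of a complete $R$, is a summand of an extended reflexive module. In the first case, add summands of the integral closure to make $M$ a lattice. We may then assume $y\widehat R^r\subseteq M\subseteq\widehat R^r$ for a nonzerodivisor $y\in R$, so $M$ is extended from $M\cap R^r$. The latter is reflexive by faithful flatness. In the second case, $M$ is extended from a reflexive module $M_1$ over a finite \'etale local $R$-algebra $R_1$. As $\Hom_R(R_1,R)\cong R_1$, the module $M_1$ is $R$-reflexive, and by separability it is a summand of $R_1\otimes_RM_1$.
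\end{proof}

\section{Almost stable trace ideals in dimension one}\label{sec_def}

In this section $(R,\m)$ is any Cohen-Macaulay local ring of dimension one.

\begin{dfn}
Let $I$ be a regular ideal and $S=I:I$. The \emph{defect} of $I$ is
\[ d(I)=\max_\n\ \{e(IS_\n)-\ell_{S_\n}(S_\n/IS_\n)\}, \]
where $\n$ runs over the maximal ideals of $S$ and $e$ is the Hilbert-Samuel multiplicity (zero for the unit ideal). We say that $I$ is \emph{almost stable} if $d(I)\leq1$.
\end{dfn}

If $x$ is a reduction of $I$, then $e(IS_\n)=\ell(S_\n/xS_\n)$, so
\[ d(I)=\max_\n\ \ell_{S_\n}\big((I/xS)_\n\big). \]
By the remarks before Lemma \ref{lem_ascent}, $d(IR')=d(I)$ for every residual extension $R'$. Taking $R'=R(X)$, we see that $d(I)$ is nonnegative and depends only on the isomorphism class of $I$. So it is defined for fractional ideals too. It vanishes exactly when $I$ is locally principal over the semilocal ring $S$, that is, when $I\cong S$. Thus $d(I)=0$ if and only if $I$ is stable.

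\begin{prop}\label{prop_defect}
Let $I$ be a regular ideal.
\begin{enumerate}
\item If $I$ is reflexive, then $d(I)\leq d(\tr I)$.
\item If $I$ is a trace ideal, then $d(I)\leq d(\bar I)$. If moreover $\bar I$ is almost stable, then $I=\bar I$.
\item If $I$ is integrally closed, then it is reflexive.
\end{enumerate}
\end{prop}

\begin{proof}
Duals, traces and integral closures of ideals commute with $R\to R(X)$, so we may assume that the residue field is infinite.

(1) Put $J=\tr I$ and $S=I:I$. Then $J:J=R:J=(R:(R:I)):I=S$. If $x$ and $y$ are reductions of $I$ and $R:I$, then $xy$ is a reduction of $J$, and
\begin{equation}\label{eq_sandwich}
xyS\subseteq yI\subseteq J.
\end{equation}

(2) Put $J=\bar I$ and $S=J:J$, and let $x$ be a reduction of $I$. Since $S\subseteq R:I=I:I$, we have a chain of $S$-modules $xS\subseteq x(I:I)\subseteq I\subseteq J$. This gives the inequality. Suppose $d(J)\leq1$ and $I_\n\neq J_\n$ for a maximal ideal $\n$ of $S$. Then $I_\n=xS_\n$, so $x^{-1}J_\n=(J:I)_\n\subseteq(I:I)_\n=S_\n$, a contradiction.

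(3) This is known; see \cite{DMS, Isobe}. Let $x$ be a reduction and $B=R[I/x]$. As in Lemma \ref{lem_ascent}, $B^{**}\subseteq\bar R$. Hence $I^{**}\subseteq R\cap x\bar R=I$.
\end{proof}

\begin{thm}\label{thm_levels}
For each integer $j\geq0$, the following are equivalent:
\begin{enumerate}
\item Every regular integrally closed ideal has defect at most $j$.
\item Every regular trace ideal has defect at most $j$.
\item Every regular reflexive ideal has defect at most $j$.
\end{enumerate}
\end{thm}

\begin{proof}
Parts (2), (1) and (3) of Proposition \ref{prop_defect} give, in this order, $(1)\implies(2)\implies(3)\implies(1)$.
\end{proof}

\begin{cor}\label{cor_finite}
If all regular trace ideals are almost stable, then they are all integrally closed. If in addition $\bar R$ is finite, there are finitely many of them.
\end{cor}

\begin{proof}
The first claim follows from Theorem \ref{thm_levels} and Proposition \ref{prop_defect}(2). Let $\cond=R:\bar R$. A regular trace ideal $I$ contains $I(\cond:I)=\cond$ and equals $I\bar R\cap R$, and $\bar R/\cond$ has finitely many ideals.
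\end{proof}

\begin{rem}
For $j=0$, Theorem \ref{thm_levels} is \cite[Theorem 7.4]{DL} without the hypothesis on reductions; compare \cite[Proposition 3.1]{IK} and \cite[Theorem 2.4]{Isobe}. Proposition \ref{prop_defect}(2) extends \cite[Corollary 6.4]{DL} from stable to almost stable ideals. In the analytically irreducible case, trace ideals of defect one appear, without a name, in \cite[Section 2]{KK}.
\end{rem}

\section{Almost stable ideals and reflexive modules}\label{sec_glue}

If $L$ is stable, then $\rf(L)$ is the category of reflexive modules over $L:L$. This is what drives the results on Arf rings in \cite{Dao, DL, IK}. Here we find a substitute for ideals of defect one.

\begin{setup}\label{setup_glue}
Let $(S,\n,k)$ be a complete reduced local ring of dimension one and $Q=Q(S)$. Let $L=S+S\theta\subseteq\bar S$ be a fractional ideal with $L:L=S$ and $\ell(L/S)=1$.
\end{setup}

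We have $\n L\subseteq S\cap\rad\bar S=\n$. So $\n$ is an ideal of $T=S[\theta]$, and $T/\n=k[t]/(f)$ with $t$ corresponding to $\theta$. As $L$ is not a ring, $\deg f\geq3$. Also $L:T=\n$, because $\n\subseteq L:T\subsetneq L:L$.

Let $D$ be the $(f)$-adic completion of $k[t]$. It is a finite product of complete DVRs. Put $K=Q(D)$ and
\[ \Lambda=\Lambda(L)=T\times_{k[t]/(f)}D. \]
This is a finite product of complete reduced local rings of dimension one, and $Q(\Lambda)=Q\times K$. The kernel $\n\times0$ of the surjection $\Lambda\to D$ lies in $\rad\Lambda$. We write $z=(z',z'')$ for the components of an element of a $(Q\times K)$-module.

Let $D_1=k+kt\subset D$. The first projection maps $\{z\in\Lambda\mid z''\in D_1\}$ bijectively onto $L$. We use this to regard $S\subset L$ as subsets of $\Lambda$. Thus an element of $L$ is determined by its first component, and it lies in $S$ exactly when its second component lies in $k$.

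\begin{thm}\label{thm_glue}
Assume Setup \ref{setup_glue}. There is a bijection between the isomorphism classes of indecomposable $L$-reflexive modules other than $S$ and $L$, and those of nonprojective indecomposable reflexive $\Lambda$-modules.
\end{thm}

The statement is similar in shape to results of Iyama and Wemyss on partial resolutions of rational surface singularities \cite{IW}. Our proof is by linear algebra.

Let $\mathcal C$ be the category of $L$-reflexive modules with no summand isomorphic to $S$ or $L$. Since $\dagger$ exchanges $S$ and $L$, it preserves $\mathcal C$. Let $M\in\mathcal C$ and $N=M^\dagger$, and write $x\cdot y\in L$ for the pairing between them. Then
\[ (x\cdot y)''=\beta_0(x,y)+t\beta_1(x,y) \]
for $k$-valued bilinear forms $\beta_0,\beta_1$. Let $Y=M/\{x\mid x\cdot N\subseteq\n\}$, a finite dimensional vector space over $k$.

If $\beta_1(x,N)=0$, then $x\cdot N\subseteq S$. Hence $x\cdot N\subseteq\n$, since $S$ is not a summand of $N$. The same holds with $M$ and $N$ exchanged. So $\beta_1$ identifies the corresponding quotient of $N$ with the dual space $Y^\vee$, and there is $C\in\End_k(Y)$ with
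\[ (x\cdot y)''=\langle(t-C)\bar x,\bar y\rangle. \]
The cokernel of $t-C$ on $D\otimes_kY$ is the $(f)$-adic completion of $Y$, with $t$ acting as $C$, and so it is a quotient of $Y$. Therefore
\begin{equation}\label{eq_div}
D\otimes Y=(t-C)(D\otimes Y)+Y,
\end{equation}
and likewise for $Y^\vee$ and the transpose of $C$.

Embed $M$ in $E=(Q\otimes_SM)\times(K\otimes_kY)$ by $x\mapsto(x,\bar x)$, and embed $N$ in $(Q\otimes_SN)\times(K\otimes_kY^\vee)$ in the same way. Our pairing extends to the perfect pairing of $(Q\times K)$-modules
\[ z\cdot w=\big(z'\cdot w',\ \langle(t-C)z'',w''\rangle\big). \]
Define $F(M)=\Lambda M\subset E$. Its second projection is $D\otimes Y$. A map $\varphi\colon M\to M_1$ in $\mathcal C$ induces a map $Y\to Y_1$, because $\varphi(x)\cdot y=x\cdot\varphi^\dagger(y)$. So $F$ is an additive functor on $\mathcal C$.

\begin{lem}\label{lem_full}
Let $M,M_1\in\mathcal C$.
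\begin{enumerate}
\item If $z\in E$ satisfies $z\cdot N\subseteq\Lambda$ and $(t-C)z''\in D_1\otimes Y$, then $z\in M$.
\item $F(M)=\Hom_\Lambda(F(N),\Lambda)$. In particular $F(M)$ is reflexive.
\item Every $\Lambda$-linear map $F(M)\to F(M_1)$ is the sum of some $F(\varphi)$ and a map that factors through a free module.
\item If $F(M)$ is projective, then $M=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The hypotheses say that $z\cdot N\subseteq L$. So $z'\in N^\dagger=M$. Elements of $L$ are determined by their first components, so $z$ and the image of $z'$ in $E$ pair in the same way with $N$. Hence they are equal.

(2) The right side is $\{z\in E\mid z\cdot N\subseteq\Lambda\}$, which contains $F(M)$. For $z$ in this set, $(t-C)z''\in D\otimes Y$. By \eqref{eq_div}, after subtracting an element of $F(M)$ we have $(t-C)z''\in Y$. Now apply (1).

(3) Let $\psi$ be such a map. Its second component is a $D$-linear map $\psi''\colon D\otimes Y\to D\otimes Y_1$. For $w\in F(N)$ and $x_1\in M_1$, the map $z\mapsto(z\cdot w)x_1$ factors through $\Lambda$, and its second component is $z''\mapsto\langle(t-C)z'',w''\rangle\bar x_1$. By \eqref{eq_div} for $Y^\vee$, after subtracting a sum of such maps we have $\psi''(Y)\subseteq Y_1$. Then $\psi(M)\subseteq M_1$ by (1), so $\psi=F(\psi|_M)$.

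(4) If $F(M)$ is projective, then so is its dual $F(N)$, and their pairing is perfect over $\Lambda$. Moreover $D\otimes_\Lambda F(M)=D\otimes Y$ and $D\otimes_\Lambda F(N)=D\otimes Y^\vee$. Hence $t-C$ is invertible on $D\otimes Y$. Given $b\in Y$, choose $z\in F(M)$ with $(t-C)z''=b$. By (1), $z''\in Y$. Comparing coefficients of $t$ gives $z''=0$, so $b=0$. Thus $Y=0$, and $F(M)=0$ by Nakayama's lemma.
\end{proof}

\begin{lem}\label{lem_dense}
Let $G$ be a reflexive $\Lambda$-module without projective summands. Then $G\oplus P\cong F(M)$ for some projective module $P$ and some $M\in\mathcal C$.
\end{lem}

\begin{proof}
Let $G''$ and $(G^*)''$ be the second projections of $G$ and of its $\Lambda$-dual. They are projective $D$-modules. The pairing gives an injection $G''\to\Hom_D((G^*)'',D)$ whose cokernel $Y$ has finite length. This is a minimal presentation of $Y$, since $\tr G\subseteq\rad\Lambda$. Let $C$ be the action of $t$ on $Y$. The injective endomorphism $t-C$ of $D\otimes_kY$ also presents $Y$, so it is the direct sum of the minimal presentation and an identity map. Projective $D$-modules lift to $\Lambda$. So after adding a projective module to $G$, we may assume that $G''=D\otimes Y$ and $(G^*)''=D\otimes Y^\vee$, with pairing $\langle(t-C)-,-\rangle$. The sum \eqref{eq_div} is now direct, and so is its analogue for $Y^\vee$.

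Put
\[ M=\{z\in G\mid z''\in Y\},\qquad N=\{w\in G^*\mid w''\in Y^\vee\}. \]
The submodules $M_0\subseteq M$ and $N_0\subseteq N$ of elements with zero second component are finite $T$-modules. So $M$ and $N$ are finite $S$-modules. They generate $G$ and $G^*$ over $\Lambda$, and $M\cdot N\subseteq L$. If $z\in M$ and $z'=0$, then $z\cdot N=0$, so $z=0$. We may therefore identify $M$, and similarly $N$, with its first projection.

We claim that $M=N^\dagger$. Let $x\in Q\otimes_SM$ satisfy $x\cdot N\subseteq L$. Then $x\cdot N_0$ is a $T$-submodule of $L$, so it lies in $L:T=\n$. Hence $w\mapsto(x\cdot w)''$ is a linear map $Y^\vee\to D_1$. View it as an element of $D_1\otimes Y$ and write it as $(t-C)a+b$ with $a,b\in Y$. The element $z=(x,\,a+(t-C)^{-1}b)$ satisfies $z\cdot N\subseteq L\subset\Lambda$, so $z\in G^{**}=G$. Then $b\in(t-C)(D\otimes Y)\cap Y=0$, and $z\in M$. This proves the claim. By symmetry $N=M^\dagger$.

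If $z\in M$ and $z\cdot N\subseteq S$, then $z''=0$, so $z\cdot N\subseteq\n$. Thus $S$ is not a summand of $N$, and by symmetry it is not a summand of $M$. Hence $M\in\mathcal C$. The vector space and operator attached to $M$ are $Y$ and $C$, so $F(M)=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_glue}]
Work modulo maps that factor through projective $\Lambda$-modules. By Lemma \ref{lem_full}, $F$ is then full and kills no nonzero object. If $M\in\mathcal C$ is indecomposable, the stable endomorphism ring of $F(M)$ is a nonzero quotient of the local ring $\End_S(M)$. So $F(M)$ has exactly one nonprojective indecomposable summand, which we assign to $M$.

Suppose indecomposables $M$ and $M_1$ give isomorphic summands. Lift the isomorphism and its inverse to maps $M\to M_1\to M$. The composite has invertible image in a nonzero quotient of $\End_S(M)$, so it is invertible, and $M\cong M_1$. Finally, let $G$ be nonprojective and indecomposable. The module $M$ of Lemma \ref{lem_dense} is then indecomposable by Lemma \ref{lem_full}(4), so the assignment is onto.
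\end{proof}

\section{Ideals that are not almost stable}\label{sec_inf}

\begin{setup}\label{setup_inf}
Let $(S,\n,k)$ be a complete reduced local ring of dimension one such that $k$ is infinite and every residue field of $\bar S$ equals $k$. Put $Q=Q(S)$.
\end{setup}

We say that a fractional ideal $L$ \emph{satisfies} (F) if, for each $r$, the $L$-reflexive lattices in $Q^r$ fall into finitely many isomorphism classes. We will show that (F) forces $L$ to be almost stable. The first lemma makes an induction possible.

\begin{lem}\label{lem_trunc}
Assume Setup \ref{setup_inf}. Let $S\subseteq L\subseteq\bar S$, and let $\fa$ be an ideal of $\bar S$ containing $\cond=L:\bar S$. If $L$ satisfies {\rm(F)}, then so does $P=L+\fa$.
\end{lem}

\begin{proof}
Let $M\subset Q^r$ be the $P$-dual of a lattice $X$. As $k$ is infinite, $X$ contains a basis of the free $\bar S$-module $\bar SX$, which we take as the standard basis. The module $X$ is generated by $q=r\,e(S)$ elements. They form the rows of a matrix $\Psi$ over $\bar S$, and $M=\{v\in P^r\mid\Psi v\in P^q\}$. Put $n=r+q$ and
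\[ \Gamma=\{(v,w)\in\bar S^r\oplus\bar S^q\mid w-\Psi v\in\fa^{\oplus q}\},\qquad M^\sharp=L^{\oplus n}\cap\Gamma. \]
By Lemma \ref{lem_basic}, $M^\sharp$ is $L$-reflexive. Since $\fa^{\oplus n}\subseteq\Gamma$, we have
\[ M^\sharp+\fa^{\oplus n}=P^{\oplus n}\cap\Gamma\cong M\oplus\fa^{\oplus q}, \]
where the isomorphism is $(v,w)\mapsto(v,w-\Psi v)$.

Let $M_1\subset Q^r$ be another $P$-reflexive lattice, and suppose $g\in\mathrm{GL}_n(Q)$ maps $M^\sharp$ onto $M_1^\sharp$. As $\cond^{\oplus n}\subseteq M^\sharp$, the $\bar S$-module $g\cond^{\oplus n}$ lies in $L^{\oplus n}$, hence in $\cond^{\oplus n}$. So $g$ has entries in $\cond:\cond=\bar S$, and the same holds for $g^{-1}$. Thus $g$ preserves $\fa^{\oplus n}$, and $M\cong M_1$ by Krull-Schmidt. Since $n$ depends only on $r$, the lemma follows.
\end{proof}

The second lemma constructs a family of lattices. As in the theory of Artinian pairs (see \cite[Chapter 3]{LW}), we work modulo a conductor. The additional point is that the lattices have to be $L$-reflexive.

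\begin{lem}\label{lem_family}
Assume Setup \ref{setup_inf}. Let $B=\n:\n$ and $A=B/\n$. Suppose $\n\subset L\subseteq B$ and that $V=L/\n$ is spanned by $1,u_1,u_2$, where $u_1u_2=0$ and $u_i^2\notin ku_i$ for $i=1,2$. Then $L$ does not satisfy {\rm(F)}.
\end{lem}

\begin{proof}
Let $I_i=u_ik[u_i]$. It has a basis $u_i,\dots,u_i^{r_i}$ with $r_i\geq2$, and $I_1I_2=0$. If $c_0+c_1u_1+c_2u_2\in I_1$, then multiplying by $u_2$ gives $c_0=c_2=0$. Hence $V\cap I_1=ku_1$, and likewise $V\cap I_2=ku_2$.

We may assume $r_1\leq r_2$, and we put $r=r_2$. Let $\xi_i\in I_i^{\oplus r}$ be columns whose entries span $I_i$. Put
\[ W=k^r+k\xi_1+k\xi_2\subset A^r, \]
and let $M$ be the preimage of $W$ in $B^r$. If $w_0+c\xi_2\in I_1^{\oplus r}$ with $w_0\in k^r$, then $u_2w_0+cu_2\xi_2=0$. Some linear combination of the entries of $\xi_2$ equals $u_2$, so $c=0$ and $w_0=0$. By this and symmetry, the sum defining $W$ is direct and $W\cap I_i^{\oplus r}=k\xi_i$.

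\emph{Step 1: $M$ is $L$-reflexive.} For each $i$, choose a basis $e_{i1},\dots,e_{ir}$ of $k^r$ with $\xi_i=\sum_{j\leq r_i}u_i^je_{ij}$. Let $X_i$ send $e_{ij}$ to $e_{i,j+1}$ for $j<r_i$, and the other basis vectors to zero. Then $h_i=1-u_iX_i$ is invertible and $h_i\xi_i=u_ie_{i1}$. Put $h=h_1h_2=1-u_1X_1-u_2X_2$, so that $hW\subseteq V^{\oplus r}$. A lift of $h$ is invertible over $B$, and its rows lie in $M^\dagger$.

It follows that any element of $M^{\dagger\dagger}$ lies in $B^r$, and that its image $w\in A^r$ satisfies $hw\in V^{\oplus r}$. After subtracting an element of $k^r$ we have $hw=u_1w_1+u_2w_2$ with $w_i\in k^r$. That is,
\[ w=u_1h_1^{-1}w_1+u_2h_2^{-1}w_2. \]
It suffices to show $w_i\in ke_{i1}$. Fix $i$ and drop it from the notation $u_i,e_{ij}$.

Let $z$ be a row over $k$ with $uz\xi_i\in ku$. Then $uz$ lifts to an element of $M^\dagger$, so
\[ uzw=u^2zh_i^{-1}w_i\in V\cap I_i=ku. \]
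Taking for $z$ the $j$-th coordinate function with $j>r_i$ shows that the $j$-th coordinate of $w_i$ is zero. Next choose $g_1,\dots,g_{r_i}\in k$ with $g_{r_i}=1$ and $\sum g_ju^{j+1}\in ku$, and take $z$ with $ze_j=g_j$ for $j\leq r_i$. For $l\leq r_i$ we have
\[ u^2zh_i^{-1}e_l=\sum_{j=l}^{r_i}g_ju^{j-l+2}. \]
For $l=1$ this lies in $ku$. For $l=2,\dots,r_i$ these are monic polynomials in $u$ of degrees $r_i,\dots,2$, so they are linearly independent modulo $ku$. Hence $w_i\in ke_1$.

\emph{Step 2: there are infinitely many isomorphism classes.} Define a linear surjection $\gamma\colon I_2\to I_1$ by $\gamma(z\xi_2)=z\xi_1$ for all rows $z$ over $k$. Every linear surjection arises in this way. Suppose $M\cong M'$, where $M'$ is built from $\xi_1',\xi_2'$. Since $BM=BM'=B^r$, we get $\varphi\in\mathrm{GL}_r(A)$ with $\varphi W=W'$. The columns of $\varphi$ lie in $W'$, so
\[ \varphi=\varphi_0+\xi_1'\alpha_1+\xi_2'\alpha_2 \]
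for a matrix $\varphi_0$ and rows $\alpha_i$ over $k$.

Then $\varphi\xi_i=\varphi_0\xi_i+(\alpha_i\xi_i)\xi_i'$ is a nonzero element of $W'\cap I_i^{\oplus r}=k\xi_i'$. So $\varphi$ induces an isomorphism $W/(k\xi_1+k\xi_2)\to W'/(k\xi_1'+k\xi_2')$, which means that $\varphi_0$ is invertible. Also $\varphi_0\xi_i=a_i\xi_i'$ with $a_i\in k[u_i]$. Therefore $a_i$ acts bijectively on $I_i$, and $\gamma'=a_1^{-1}\gamma a_2$.

The invertible multiplications on $I_i$ by elements of $k[u_i]$ form an algebraic group of dimension $r_i$, and equal scalars $a_1=a_2$ act trivially on $\gamma$. So each isomorphism class lies in a subvariety of $\Hom_k(I_2,I_1)$ of dimension at most $r_1+r_2-1<r_1r_2$. As $k$ is infinite, finitely many such subvarieties cannot contain all surjections.
\end{proof}

\begin{thm}\label{thm_inf}
Assume Setup \ref{setup_inf}. A fractional ideal $L$ that satisfies {\rm(F)} is almost stable.
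\end{thm}

\begin{proof}
The ring $L:L$ is a product of local rings as in Setup \ref{setup_inf}, and the corresponding factors of $L$ satisfy (F). So we may assume $L:L=S$. We use induction on $\ell(\bar S/S)$, the case $S=\bar S$ being trivial. Dividing by a reduction, assume $S\subseteq L\subseteq\bar S$. Suppose that $d(L)=\ell(L/S)\geq2$.

The ideal $\cond=L:\bar S$ lies in $\n$. Choose a maximal ideal $\p$ of $\bar S$ and put
\[ \fa=\cond\p^{-1},\qquad P=L+\fa,\qquad T=P:P. \]
Then $P/L\cong k$ and $S\subsetneq S+\fa\subseteq T\subseteq P$. By Lemma \ref{lem_trunc} and induction, $P$ is almost stable. So for every reduction $x$ of $L$,
\begin{equation}\label{eq_ss}
P/xT\text{ is a direct sum of pairwise nonisomorphic simple $T$-modules.}
\end{equation}
Since $\n\subseteq L:P\subsetneq S$, we have $\n=L:P$, and this is an ideal of $T$. Put $A=T/\n$ and $a=\dim_kA\geq2$. Then
\begin{equation}\label{eq_count}
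d(L)=\ell(P/T)+a-2.
\end{equation}

Suppose $a=2$. Then $T$ has at most two maximal ideals. If it has two, then $A=k\times k$, so the ideal $\fa$ is not contained in one of them, say $\q$. Then $T_\q=\fa_\q$ is a module over $\bar S$, so $T_\q=\bar S_\q=P_\q$. In either case $\ell(P/T)\leq1$, which contradicts \eqref{eq_count}. Hence $a\geq3$.

Let $\lambda\colon P\to k$ have kernel $L$, and put $L_0=L:T$. The pairing $A\times P/L_0\to k$, $(u,v)\mapsto\lambda(uv)$, is perfect. It identifies $P/L_0$ with the $A$-module $A^\vee=\Hom_k(A,k)$, and $L/L_0$ with $1^\perp$. For a two dimensional subspace $U\subset A$ containing $1$, put
\[ H_U=\{v\in P\mid\lambda(Uv)=0\}. \]
This is the $L$-dual of the preimage of $U$ in $T$, so it is $L$-reflexive. Also $H_U/L_0=U^\perp$.

If $U$ is a subalgebra, then $U$ is the image of $T\cap(H_U:H_U)$ in $A$. So distinct subalgebras give nonisomorphic ideals, and by (F) only finitely many $U$ are subalgebras.

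If $U$ is not a subalgebra, it contains no nonzero ideal of $A$. Indeed, a nonzero element $v$ of such an ideal would give $U=k+kv$ with $v^2\in U$. Hence $AU^\perp=A^\vee$, that is, $TH_U=P$. For two such subspaces, an isomorphism $H_U\to H_{U'}$ is therefore multiplication by a unit $w$ of $T$. Then $U'=\bar w^{-1}U$, and $\bar w\in U$ because $1\in U'$. So each isomorphism class lies on a curve in the space $\mathbb P(A/k)\cong\mathbb P^{a-2}$ of all $U$.

As $k$ is infinite, (F) now forces $a=3$. Since some $U$ is not a subalgebra, $A$ is generated by one element. In particular $A^\vee\cong A$.

The subspace $1^\perp$ generates the cyclic module $A^\vee$, so a general element $x\in L$ generates $P/L_0$ over $T$. A general $x$ is also a reduction of $L$. Divide $L$, $P$ and $L_0$ by $x$. This does not change $S$ or $T$, and now $A\to P/L_0$ is bijective. That is,
\[ P=T+L_0,\qquad T\cap L_0=\n. \]
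So $L_0/\n\cong P/T$, which is nonzero by \eqref{eq_count}. By \eqref{eq_ss} we have $L_0/\n=k\eta_1\oplus\dots\oplus k\eta_s$, where the $\eta_i$ are killed by distinct maximal ideals $\q_i$ of $T$. In particular $\n L_0\subseteq\n$, so $P\subseteq B=\n:\n$.

In the algebra $B/\n$ we have
\[ V=L/\n=k\oplus ku\oplus k\eta_1\oplus\dots\oplus k\eta_s, \]
where $k\oplus ku=(L\cap T)/\n$ and we choose $u\in\q_1/\n$. Then $u\eta_1=0$, $u\eta_i\in k\eta_i$, and $\eta_i\eta_j=0$ for $i\neq j$. Since $L:L=S$, only scalars multiply $V$ into itself. Hence $u^2\notin V$ and $\eta_i^2\notin V$ for all $i$. It follows that the $L$-reflexive ideal
\[ L'=\{v\in L\mid \bar v\eta_i\in V\text{ for all }i\geq2\} \]
has $L'/\n=k+ku+k\eta_1$. By Lemma \ref{lem_family}, $L'$ does not satisfy (F). This contradicts $\rf(L')\subseteq\rf(L)$.
\end{proof}

\section{Rings of finite reflexive type}\label{sec_main}

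We can now define the blow-up that governs reflexive modules.

\begin{dfn}
Let $(R,\m)$ be an analytically unramified local ring of dimension one. If $\m$ is almost stable, put
\[ X(R)=\Proj\Sym_S(\m),\qquad S=\m:\m. \]
The \emph{successors} of $R$ are the local rings of $X(R)$ at its singular closed points. If $\m$ is not almost stable, $R$ has no successors. The \emph{descendants} of $R$ are $R$, its successors, their successors, and so on.
\end{dfn}

If $\m$ is stable, then $X(R)=\Spec S$ is the usual blow-up. The next two lemmas describe $X(R)$ in general, and show that successors are again analytically unramified of dimension one.

\begin{setup}\label{setup_main}
Let $(R,\m,k)$ be a complete reduced singular local ring of dimension one, with $k$ infinite and $\m$ almost stable. Write $S=\m:\m=\prod S_i$ with $S_i$ local. For a reduction $x$ of $\m$, write $x^{-1}\m=\prod L_i$ accordingly. Then either $L_i=S_i$, or $L_i$ is as in Setup \ref{setup_glue}.
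\end{setup}

\begin{lem}\label{lem_succ}
Assume Setup \ref{setup_main}. The completions of the successors of $R$ are the singular rings $S_i$ with $L_i=S_i$, together with the local factors of the rings $\Lambda(L_i)$ with $L_i\neq S_i$.
\end{lem}

\begin{proof}
We need only compute $\Proj\Sym_S(L)$ in Setup \ref{setup_glue}. The generators $1,\theta$ give
\[ \Sym_S(L)=S[U,V]/(aV-(a\theta)U\mid a\in\n). \]
All closed points lie in the closed fiber, which is $\mathbb P^1_k$. At the point $U=0$, the relations $a=(a\theta)U/V$ and Nakayama's lemma show that $\n$ maps to zero. So that point is regular.

On the chart $U\neq0$ put $t=V/U$. There the ideal generated by $\n$ is just the image of $\n$, and the quotient by it is $k[t]$. So the coordinate ring maps isomorphically onto $T\times_{k[t]/(f)}k[t]$. At points of the closed fiber where $f\neq0$, this ring agrees locally with $k[t]$. At the zeros of $f$ its completions are the local factors of $\Lambda(L)$, which are singular since they are not domains.
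\end{proof}

\begin{lem}\label{lem_base}
Let $R$ be an analytically unramified local ring of dimension one. Then so are its successors. Let $R\to R'$ be a residual extension that is algebraic on residue fields. Then every successor of $R'$ is such an extension of a successor of $R$, and every successor of $R$ occurs.
\end{lem}

\begin{proof}
We have $d(\m R')=d(\m)$. If this is at most one, then $X(R')=X(R)\times_RR'$. On closed fibers this is a separable algebraic extension of the ground field. So closed points map onto closed points, and the maps of local rings are residual extensions that are algebraic on residue fields. This proves the second claim. The first follows by taking $R'=\widetilde R$ and using Lemma \ref{lem_succ}.
\end{proof}

For a complete reduced local ring $R$ of dimension one, let $\nu(R)\leq\infty$ be the number of isomorphism classes of nonfree indecomposable reflexive modules, and put
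\[ \mu(R)=2\ell_R(\bar R/R)-\ell_R(\bar R/\rad\bar R)+1. \]
For a complex curve singularity this is the Milnor number. Since $\ell_R(\bar R/\rad\bar R)\leq\ell_R(\bar R/R)+1$, we have $\mu(R)\geq0$. In Setup \ref{setup_main}, put $g(R)=\sum_i(1+d(L_i))$. This is the sum of the numbers of generators of $\m$ at the maximal ideals of $S$.

\begin{prop}\label{prop_rec}
Assume Setup \ref{setup_main}, and let $R_1,\dots,R_h$ be the completions of the successors of $R$. Then
\[ \nu(R)=g(R)+\sum_j\nu(R_j)\qquad\text{and}\qquad\mu(R)\geq\tfrac12g(R)+\sum_j\mu(R_j). \]
\end{prop}

\begin{proof}
By Lemma \ref{lem_bass}, $\nu(R)$ is the total number of indecomposables in the categories $\rf(L_i)$. If $L_i=S_i$, there are $1+\nu(S_i)$ of them. Otherwise they are $S_i$, $L_i$ and those counted by Theorem \ref{thm_glue}. With Lemma \ref{lem_succ} this gives the equality.

For any of the semilocal rings $A$ under consideration, put
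\[ \mu_R(A)=2\ell_R(\bar A/A)-\ell_R(\bar A/\rad\bar A)+\ell_R(A/\rad A). \]
This is additive on products, and $\mu_R(A)\geq\mu(A)\geq0$ when $A$ is local. Let $\n_i$ be the maximal ideal of $S_i$, and put $w_i=\ell_R(S_i/\n_i)$ and $l=\ell_R(S/\m)\geq2$. Then
\[ \mu(R)-\mu_R(S)=2l-1-\sum w_i. \]
For $\Lambda=\Lambda(L_i)$ we have $\bar\Lambda=\bar S_i\times D$ and $\Lambda/\rad\Lambda=D/\rad D$, and $(T\times D)/\Lambda$ has length $\ell_R(T/S_i)+w_i$. Hence $\mu_R(\Lambda)=\mu_R(S_i)+w_i$. Therefore
\[ \mu(R)-\sum_j\mu(R_j)\geq2l-1-\sum_iw_i(1+d(L_i)). \]
If $\m S_i=\n_i$, then $\n_i:\n_i=S_i$, so $S_i$ is a DVR and $d(L_i)=0$. It follows that $l\geq\sum w_i(1+d(L_i))\geq g(R)$. So the right side above is at least $l-1\geq l/2\geq g(R)/2$.
\end{proof}

\begin{thm}\label{main}
Let $(R,\m,k)$ be a Cohen-Macaulay local ring of dimension one. Consider the following conditions:
\begin{enumerate}
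\item $R$ has finite reflexive type.
\item $R$ is analytically unramified, and the maximal ideal of every descendant of $R$ is almost stable.
\item $R$ is analytically unramified, and every regular trace ideal of every descendant of $R$ is almost stable.
\end{enumerate}
Then $(3)\implies(2)\implies(1)$. If the residue fields of $\bar R$ are separable over $k$, for instance if $k$ is perfect, then the three conditions are equivalent.
\end{thm}

\begin{proof}
$(3)\implies(2)$: this follows from Theorem \ref{thm_levels}.

$(2)\implies(1)$: by Lemma \ref{lem_base}, condition (2) passes to $\widehat R$ and to $\widetilde R$. By Lemma \ref{lem_ascent} we may thus assume that $R$ is complete with infinite residue field. A DVR has finite reflexive type. Otherwise we are in Setup \ref{setup_main}. The rings $R_j$ of Proposition \ref{prop_rec} satisfy (2), and $\mu(R_j)<\mu(R)$. By induction each $\nu(R_j)$ is finite, and so is $\nu(R)$.

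$(1)\implies(3)$, assuming separability: by Lemma \ref{lem_ascent}, $R$ is analytically unramified and $\widetilde R$ has finite reflexive type. The residue field of $\widetilde R$ is separably closed and its integral closure is $\bar R\otimes_R\widetilde R$, so $\widetilde R$ is as in Setup \ref{setup_inf}.

Consider the class of analytically unramified local rings of dimension one that have a residual extension $R'$, algebraic on residue fields, which is as in Setup \ref{setup_inf} and has finite reflexive type. This class contains $R$. For such an $R'$, every regular reflexive ideal satisfies (F) by Lemma \ref{lem_basic}(3). By Theorems \ref{thm_inf} and \ref{thm_levels}, all regular trace ideals of $R'$ are almost stable. Residual extensions preserve trace ideals and defects, so the same holds for every ring in the class.

It remains to see that the class is closed under successors. The completed successors of $R'$ have finite reflexive type by Proposition \ref{prop_rec}. They are as in Setup \ref{setup_inf} by Lemma \ref{lem_succ}, because the residue fields of $D$ are those of $T$. Now apply Lemma \ref{lem_base}.
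\end{proof}

Over $\widetilde R$ the invariant $\mu$ drops at every step. So any analytically unramified $R$ has finitely many descendants, and (2) is a finite test. Induction with Proposition \ref{prop_rec} also gives the following count.

\begin{cor}\label{cor_count}
Let $R$ be complete with infinite residue field, and suppose that it satisfies condition (2) of Theorem \ref{main}. Then
\[ \nu(R)=\sum_{R'}g(\widehat{R'})\leq2\mu(R), \]
where $R'$ runs over the singular descendants of $R$, one for each singular point that occurs. \qed
\end{cor}

\begin{cor}
If $R$ has finite reflexive type and perfect residue field, then its regular trace ideals are almost stable, integrally closed and finite in number.
\end{cor}

\begin{proof}
Combine Theorem \ref{main} and Corollary \ref{cor_finite}.
\end{proof}

\begin{rem}
Lipman showed that $R$ is Arf if and only if the maximal ideals of all its infinitely near local rings are stable \cite[Theorem 2.2]{Lip}. In that case the descendants of $R$ are infinitely near rings. So $(2)\implies(1)$ contains the finiteness theorems for analytically unramified Arf rings in \cite{Dao, DL, IK}.
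\end{rem}

Separability was used only to reach Setup \ref{setup_inf}. We leave open:

\begin{ques}
Does $(1)$ imply $(2)$ in Theorem \ref{main} when some residue field of $\bar R$ is inseparable over $k$?
\end{ques}

\section{Applications to plane curves and numerical semigroup rings}\label{sec_ex}

In this section we work over $\CC$.

\begin{ex}
Let $R$ be a reduced plane curve singularity of multiplicity three, with $\m=(x,y)$ and $x$ a reduction. Then $S=\m:\m$ is local and $\ell(S/R)=1$, so $d(\m)=1$. Here $T=R[y/x]$ and $\n=xT$. Thus $X(R)$ is the union of the strict transform and the reduced exceptional line in the blow-up of the plane. This is the curve that appears in the classical description of simple singularities \cite[II.8]{BPV}, which is the model for our construction.

The ring $D_4$ has three successors of type $A_1$, and $D_6$ has the successors $D_4$ and $A_1$. The only successor of $E_7$ is $D_6$, and the only successor of $E_8$ is $E_7$. As $\nu(A_1)=2$, Proposition \ref{prop_rec} gives $\nu=8,12,14,16$ for $D_4,D_6,E_7,E_8$. These numbers agree with the known lists \cite[Chapter 9]{Yos}, and each attains the bound in Corollary \ref{cor_count}.
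\end{ex}

The next result shows that the descendants cannot be omitted from condition (3) of Theorem \ref{main}.

\begin{prop}\label{prop_gcd}
Let $a,b$ be integers with $3a<2b\leq4a-4$. Let $R\subset\CC[[s]]$ be the ring of the numerical semigroup
\[ \{0,\ a,\ b,\ 2a,\ a+b\}\cup\{h\mid h\geq a+b+2\}. \]
All nonzero trace ideals of $R$ are almost stable. There are finitely many of them, and finitely many reflexive ideals up to isomorphism. However, $R$ has finite reflexive type if and only if $\gcd(a,b)>1$.
\end{prop}

\begin{proof}
Put $E=\CC[[s^2,s^3]]$, $\alpha=b-a$ and $\beta=2a-b$. Then $\alpha>\beta\geq2$, $a=\alpha+\beta$ and $\gcd(\alpha,\beta)=\gcd(a,b)$.

The nonzero integrally closed ideals are $J_h=s^h\CC[[s]]\cap R$, for $h$ in the semigroup. Each $s^{-h}J_h$ is a ring, except for
\[ s^{-a}J_a=(\CC+\CC s^a+s^bE)+\CC s^\alpha,\qquad s^{-b}J_b=(\CC+s^aE)+\CC s^\beta. \]
Each of these two is a module over the ring in parentheses. So all $J_h$ are almost stable, and Theorem \ref{thm_levels} and Corollary \ref{cor_finite} apply. All birational extensions in $\CC[[s]]$ are local. Hence by \eqref{eq_sandwich} every nonzero reflexive ideal is isomorphic to $J$ or $J:J$ for a trace ideal $J$.

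We now compute the descendants, up to completion. For $p,q\geq2$, define a subring of $\CC[[s]]\times\CC[[X]]\times\CC[[Y]]$ by
\[ A(p,q)=\CC[[x,y]]+(s^{p+q}E\times0\times0),\qquad x=(s^p,X,0),\quad y=(s^q,0,Y). \]
Clearly $A(p,q)\cong A(q,p)$.

For $R$ we may take $\theta=s^\alpha$, and $\theta^2\notin s^{-a}\m$ since $a<2\alpha<b$. By Lemma \ref{lem_succ}, the only successor is
\[ R_1=\CC[[x]]+\big((\CC s^a+s^bE)\times0\big),\qquad x=(s^\alpha,X). \]
Dividing the maximal ideal of $R_1$ by $x$ gives $L=S+\CC\theta$, where $S=\CC[[x]]+(s^aE\times0)$ and $\theta=(s^\beta,0)$. We have $SL=L$, and $\theta^2\notin L$ since $\beta<2\beta<a$. So the defect is one, and the only successor of $R_1$ is $A(\alpha,\beta)$.

Now let $A=A(p,q)$ with $p\leq q$, and let $\m$ denote its maximal ideal. Then $x+y$ is a reduction of $\m$. Put $\epsilon=1+s^{q-p}$ and $\theta=y/(x+y)=(s^{q-p}/\epsilon,0,1)$. We have
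\[ L=(x+y)^{-1}\m=A+A\theta+(\epsilon^{-1}s^qE\times0\times0). \]

Suppose $q-p\neq1$, so that $\epsilon$ is a unit of $E$. Then $L=S+\CC\theta$, where $S=\CC+\n$ and
\[ \n=x\CC[[x]]+(s^qE\times0\times Y\CC[[Y]]). \]
Here $\theta\n\subseteq\n$, while $\theta-\theta^2=(s^{q-p}/\epsilon^2,0,0)\notin L$. So $L:L=S$ and $d(\m)=1$. The successors correspond to the values of $\theta$ at the closed points of the three branches.

If $q-p\geq2$, these values are $0$ and $1$. At $1$ we get a node. At $0$, using $\theta/(1-\theta)=(s^{q-p},0)$ as the coordinate on the new line, we get $A(p,q-p)$.

If $q=p$, the three values are distinct. We get two nodes and the fiber product $(\CC+s^pE)\times_\CC\CC[[t]]$. The maximal ideal of the last ring is stable, and its only successor is the cusp $E$. Nodes and cusps have stable maximal ideals and no successors.

Finally, suppose $q=p+1$, and let $S=\m:\m$. The elements of $\m$ supported on the first branch form $s^{p+q}E\times0\times0$. In particular $(s^p,0,0)$ and $(s^q,0,0)$ are not in $\m$. So $S$ contains no nontrivial idempotent, and is local. Also the first component of any element of $S$ lies in $E$. Suppose $c\theta+c'x\theta\in S$ with $c,c'\in\CC$. Then $c=0$, since the first components of $\theta$ and $x\theta$ have orders $1$ and $q$. And $c'=0$, since $x^2\theta=(s^{p+q}/(1+s),0,0)\notin\m$. Hence $d(\m)=\ell(L/S)\geq2$.

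Thus passing to successors runs the subtractive Euclidean algorithm on $(\alpha,\beta)$, until the two entries differ by at most one. They end up equal if $\gcd(\alpha,\beta)>1$, and consecutive otherwise. Theorem \ref{main} completes the proof.
\end{proof}

\begin{ex}
For $(a,b)=(5,8)$ we get $\CC[[s^5,s^8,s^{17},s^{19}]]$. It has finitely many trace ideals and finitely many classes of reflexive ideals, but infinitely many indecomposable reflexive modules. For $(a,b)=(6,10)$ we get $\CC[[s^6,s^{10},s^{19},s^{21},s^{23}]]$, which is neither almost Gorenstein nor of minimal multiplicity. By Corollary \ref{cor_count} it has exactly $18$ indecomposable reflexive modules. For $\beta=2$ and $\alpha$ odd, the first maximal ideal that is not almost stable appears after $(\alpha+1)/2$ steps. So the depth of the test in Theorem \ref{main}(2) cannot be bounded independently of $R$.
\end{ex}

\end{document}
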